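# Energy-kernel MMD flows: critical well-posedness, convergence, and trapping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosenzweig, Slepčev and Wang proved that the Wasserstein gradient flow of the squared maximum mean discrepancy (MMD) with kernel $-|z|^q$ is well posed for densities in $L^p$, $p>p_c$. They also proved that it converges to the target if uniform-in-time bounds are assumed. For $1\le q<2$ we prove well-posedness at $p=p_c$, and for $q>1$ in a larger class containing singular measures. We remove the assumed bounds when $d+q\le3$. We show that they cannot be removed when $d+q>5$: the flow then has stable equilibria different from the target.

## 1. Introduction

Let $0<q<2$, $K(z)=-|z|^q$ and $a=2-q$. Assume $a<d$ throughout, and put $p_c=d/(d-a)$ and $\beta=a/d$. For a target probability measure $\mu$ on $\mathbb R^d$, consider
$$\partial_t\rho_t+\operatorname{div}(\rho_tv_t)=0,\qquad v_t=-\nabla K*(\rho_t-\mu).\tag{1.1}$$
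The energy and the dissipation are
$$\mathcal E(t)=\mathrm{MMD}^2(\rho_t,\mu)=\tfrac12\iint K(x-y)\,d(\rho_t-\mu)^{\otimes2},\qquad \mathcal D(t)=\int|v_t|^2d\rho_t .$$
As in [RSW], the kernel is centered if $q$-th moments are infinite. We write $\mathcal P_j$ for the probability measures with finite $j$-th moment.

### Previous results

*Well-posedness.* Theorem 1.1 of [RSW] gives a unique global solution for $\rho_0,\mu\in\mathcal P_1\cap L^p$ with $p>p_c$. Fornasier, Huang and Sun [FHS] treat bounded densities. On the torus, Chizat, Colombo, Colombo and Fernández-Real [CCCF] reach the Lorentz space $L^{p_c,1}$. All these hypotheses make the velocity Lipschitz. Work of Chodron de Courcel and Rosenzweig, announced in [RSW], treats critical sources without a target or with suitable confinement. The case $\rho_0,\mu\in L^{p_c}$ is posed as an open problem in [RSW, §9].

*Convergence.* In [RSW], convergence to $\mu$ is proved assuming that moments and a subcritical $L^p$ norm stay bounded for all time. When these bounds hold is another open problem there. Further results cover:

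- $d=q=1$, and convergence to an equilibrium for $d=1$, $1\le q\le4/3$ [DFHM];
- small perturbations of positive smooth targets on the torus [CCCF];
- the uniform target on closed manifolds, for a class of $C^2$ kernels [LR];
- a modified flow with jumps [DLRR].

Singular critical points are known; see [DLRR, §1.1] for spherical shells from a later version of [RSW]. I know of no earlier solution of (1.1) with smooth data that fails to converge to its target.

### New results

Write $I\lambda=|\cdot|^{-a}*\lambda$ and $I_r\lambda=\max(|\cdot|,r)^{-a}*\lambda$. Let $\mathcal A$ be the set of $\lambda\in\mathcal P_1$ with
$$[\lambda]:=\sup_{0<r\le1}\frac{\|I_r\lambda\|_\infty}{\log(e/r)}<\infty .$$
For densities of mass at most one, Hölder's inequality gives
$$\|I_r\lambda\|_\infty\le1+C\|\lambda\|_{p_c}\log^\beta(e/r).\tag{1.2}$$
So $\mathcal A\supset\mathcal P_1\cap L^{p_c}$. The class also contains every $\lambda\in\mathcal P_1$ with $\lambda(B_r(x))\le Cr^{2-q}$. For $q\geq1$ this includes normalized arclength on a smooth compact curve.

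A *solution* is a narrowly continuous distributional solution of (1.1) for which $[\rho_t]$ and the first moment are locally bounded in time.

**Theorem A.** *Let $\rho_0,\mu\in\mathcal A$. There is a unique global solution, and it satisfies $\mathcal E(t)+\int_0^t\mathcal D=\mathcal E(0)$, in each of these cases:*

*(a) $1<q<2$;*

*(b) $q=1$, and either $\rho_0,\mu\in L^{p_c}$ or $I\mu\in L^\infty$;*

*(c) $q<1$, $\rho_0,\mu\in L^{p_c}$, and either $I\mu\in L^\infty$ or $\rho_0\in L^p$ for some $p>p_c$.*

*In case (a), $\sup_{t\ge0}[\rho_t]<\infty$ and $\|I\rho_t\|_\infty\le\max(\|I\rho_0\|_\infty,C_q\|I\mu\|_\infty)$.*

*(d) If $1\le q<2$ and $d\ge2$, there are compactly supported $\rho_0,\mu\in L^{p_c}$ whose solution lies in $L^\infty(0,T;L^{p_c})$ for no $T>0$.*

This settles the critical problem for $1\le q<2$. Part (d) shows that the solution class must be larger than $L^{p_c}$. For subcritical data and $q>1$, the velocity is Lipschitz uniformly for all time.

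**Theorem B.** *Let $\rho_0,\mu\in\mathcal P_1\cap L^{p_c}$ be covered by Theorem A.*

*(i) Let $d+q\le3$. If $q<1$, assume also $\rho_0\in\mathcal P_2$ and $\mu(x)=O(|x|^{-3})$ at infinity. Then $\mathcal E(t)\to0$ and $\rho_t\rightharpoonup\mu$.*

*(ii) In any dimension, if $\mu$ is the standard Gaussian and $\rho_0\in\mathcal P_2$, then $\mathcal E(t)\le \mathrm{KL}(\rho_0|\mu)/(qt)$.*

Part (i) includes the planar energy distance, $d=2$ and $q=1$.

**Theorem C.** *Let $d+q>5$. There are compactly supported probability measures $\rho_*\ne\mu_*$ such that for every $\varepsilon>0$ there is $\delta>0$ with the following property. Let $\rho_0,\mu\in\mathcal P_1\cap L^\infty$ satisfy*
$$\mathrm{MMD}(\rho_0,\rho_*)+\mathrm{MMD}(\mu,\mu_*)<\delta .$$
*If $q<1$, assume also that $\rho_0$ and $\mu$ are supported within distance $\delta$ of $\operatorname{supp}\rho_*$ and $\operatorname{supp}\mu_*$, respectively. Then $\sup_{t\ge0}\mathrm{MMD}(\rho_t,\rho_*)\le\varepsilon$.*

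Mollifying $\rho_*$ and $\mu_*$ gives $C_c^\infty$ data for which $\rho_t\not\rightharpoonup\mu$. The proof shows that the support stays bounded. By the conditional theorem of [RSW], therefore, $\sup_t\|\rho_t\|_p=\infty$ for every $p>p_c$. For $q\ge1$, the non-convergent data include everywhere positive smooth densities. This applies to the energy distance in every dimension $d\ge5$.

I do not settle well-posedness when $q<1$ and both data are merely critical, nor convergence to general targets when $3<d+q\le5$.

### Quoted facts

We use the following from [RSW, §§2–3 and Appendix A]. Put $c_0=q(d-a)$, so that $\Delta K=-c_0|z|^{-a}$.

**(R1)** For $\rho_0,\mu\in\mathcal P_1\cap L^\infty$ there is a global solution satisfying the energy identity. On bounded time intervals its density is bounded, and its velocity is continuous and bounded in $W^{1,\infty}$. If $X_t$ is the flow, then $\rho_t=(X_t)_\#\rho_0$ and, almost everywhere,
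$$\rho_t(X_ty)=\rho_0(y)\exp\Big(c_0\int_0^tI(\mu-\rho_{t'})(X_{t'}y)\,dt'\Big).\tag{1.3}$$

**(R2)** MMD is a multiple of the $\dot H^{-(d+q)/2}$ distance. It is continuous for $W_1$, and convergence in MMD implies narrow convergence. On MMD-bounded sets, moments of every order below $q/2$ are bounded. Note that $q-1<q/2$.

## 2. Proof of Theorem A

### Uniqueness and reduction to an a priori bound

If $|z-z'|\le\delta$, then
$$|\nabla K(z)-\nabla K(z')|\le C\delta\max(|z|,\delta)^{-a}+C\,\mathbf 1_{q<1}\sum_{w=z,z'}|w|^{q-1}\mathbf 1_{|w|\le3\delta}.\tag{2.1}$$
This is the mean value theorem when $|z|\ge2\delta$, and the triangle inequality otherwise. For $\lambda\in\mathcal A$ and $\delta\le1$, a dyadic decomposition gives
$$\int_{B_{3\delta}(x)}|x-y|^{q-1}d\lambda(y)\le C[\lambda]\,\delta\log(e/\delta).\tag{2.2}$$
Thus the velocity of a solution is log-Lipschitz. It is also bounded. For $q>1$, this follows by subtracting $\nabla K(x)$ under the integral:
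$$\|v_t\|_\infty\le C\int|y|^{q-1}d(\rho_t+\mu).\tag{2.3}$$

By the superposition principle [AGS, Theorem 8.2.1], every solution is transported by its flow. For two solutions with the same data and flows $X,Y$, put $\delta(t)=\sup_y|X_ty-Y_ty|$. Writing both self-interactions as integrals against $\rho_0$ and using (2.1)–(2.2), we get $\delta(t)\le C\int_0^t\delta\log(e/\delta)$ while $\delta\le1/2$. Osgood's lemma gives $\delta=0$, as in Yudovich's argument.

For existence, mollify the data and apply (R1). Mollification does not increase $L^p$ norms or $\|I_r\cdot\|_\infty$. Suppose that the approximate solutions satisfy
$$\sup_{t\le T}[\rho_t]\le C_T\tag{2.4}$$
uniformly. Their velocities are then uniformly log-Lipschitz and, by (R2) and (2.2)–(2.3), uniformly bounded. Along a subsequence the flows converge locally uniformly, and so the measures converge in $W_1$. By (2.2), the velocities converge locally uniformly to the velocity of the limit. The equation and the energy identity pass to the limit.

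It remains to prove (2.4) for the solutions in (R1).

### Case (a)

For $q\ge1$, the function $|z|^q$ is convex, with Hessian at least $q(q-1)|z|^{-a}$. Together with (2.1), this gives, for $R=|x-x'|$,
$$\frac{(x-x')\cdot(v_t(x)-v_t(x'))}{R^2}\ge c_1I_R\rho_t(x)-C_1I_R\mu(x),\qquad c_1=q(q-1)2^{-a}.\tag{2.5}$$

Let $q>1$ and $0<\epsilon\le a/2$. Put
$$\omega(r)=1+\epsilon\log_+(1/r),\qquad[\lambda]_\epsilon=\sup_{r>0}\frac{\|I_r\lambda\|_\infty}{\omega(r)},\qquad\Lambda(t,y,r)=I_r\rho_t(X_ty).$$
Fix $M>\max([\rho_0]_\epsilon,\,4C_1[\mu]_\epsilon/c_1)$. The ratio $\Lambda/\omega$ tends to zero as $r\to0$, $r\to\infty$ or $|y|\to\infty$, locally uniformly in time. If it ever reaches $M$, it therefore does so at a first time $t>0$ and at some $(y,r)$. At that point $\partial_t\Lambda\ge0$.

Put $x=X_ty$. Write $\Lambda=\Lambda_{\rm in}+\Lambda_{\rm out}$ for the contributions of $B_r(x)$ and its complement. Maximality in $r$ gives
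$$a\Lambda_{\rm in}=-r\partial_r\Lambda\le\epsilon M\le a\Lambda/2 .$$
Hence $\Lambda_{\rm out}\ge M\omega(r)/2$. With $R=|x-x'|$, symmetry of the double integral gives
$$\int_{R>r}R^{-a}I_R\rho_t(x)\,d\rho_t(x')\ge\tfrac12\Lambda_{\rm out}^2 .$$
By (2.5),
$$\partial_t\Lambda\le a\Lambda_{\rm out}\big(C_1[\mu]_\epsilon\,\omega(r)-\tfrac12c_1\Lambda_{\rm out}\big)<0,$$
a contradiction. So $[\rho_t]_\epsilon\le\max([\rho_0]_\epsilon,C_q[\mu]_\epsilon)$ for all $t$. This proves (2.4) uniformly in $T$. Letting $\epsilon\to0$ gives the bound on $\|I\rho_t\|_\infty$.

### Compression by a critical target

**Lemma 2.1.** *Let $m(y)=c_0\int_0^TI\mu(X_ty)\,dt$. Then $\int\exp(b\,m^{1/\beta})\,d\rho_0\le C$, where $b,C>0$ depend only on $T,d,q,\|\rho_0\|_{p_c}$ and $\|\mu\|_{p_c}$.*

*Proof.* We have $\|I\mu-I_r\mu\|_1\le Cr^{d-a}$. By (1.2) and Chebyshev's inequality, we get the Trudinger-type bound
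$$|\{I\mu>z\}|\le Ce^{-cz^{1/\beta}}\qquad(z\ge z_0).$$
Put $\Phi(z)=\exp(bz^{1/\beta})$, $F=\Phi(c_0TI\mu)$ and $\vartheta=(p_c-1)/2$. For small $b$ we have $\int_{\{I\mu>z_0\}}F^{1+1/\vartheta}\le C$. Jensen's inequality, the bound $F\rho\le\rho^{1+\vartheta}+F^{1+1/\vartheta}$ and (1.3) give
$$\int\Phi(m)\,d\rho_0\le\sup_{t\le T}\int F\rho_t\le C+\int\rho_0^\vartheta e^{\vartheta m}d\rho_0\le C+\|\rho_0\|_{p_c}^{p_c}+\int e^{2\vartheta m}d\rho_0 .$$
Since $\beta<1$, we have $e^{2\vartheta m}\le\frac12\Phi(m)+C$. The left side is finite for the solutions in (R1), so the last term can be absorbed. ∎

### Case (c)

By (1.3),
$$\int\rho_t^{p_c}\le\int\rho_0^{p_c-1}e^{(p_c-1)m}d\rho_0 .$$
This is bounded if $I\mu\in L^\infty$. If $\rho_0\in L^p$ with $p>p_c$, it is bounded by Lemma 2.1 and Hölder's inequality. Now apply (1.2).

### Case (b)

Here $a=1$ and $d\ge2$. By (2.5), for $t'\le t$,
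$$I_r\rho_t(X_ty)\le e^{C_1\|I_r\mu\|_\infty(t-t')}\,I_r\rho_{t'}(X_{t'}y).\tag{2.6}$$
This proves (2.4) if $I\mu\in L^\infty$.

Suppose instead that $\rho_0,\mu\in L^{p_c}$, and put $\ell=\log(e/r)$. Since $\beta\le1/2$, we have $I_r\rho_0+I_r\mu\le C\sqrt\ell$. For $t\le\ell^{-1/2}$, (2.6) gives $I_r\rho_t\le C\sqrt\ell$.

For $\ell^{-1/2}<t\le T$, take $M=B\sqrt\ell$ with $B$ a large constant. Split the initial points $y$ into three groups and estimate their contributions to $I_r\rho_t$.

1. *Points with $m(y)>M$.* By Lemma 2.1 their mass is at most $Cr$. They contribute at most $C$.

2. *Points with $m(y)\le M\le c_0\int_0^tI\rho_{t'}(X_{t'}y)\,dt'$.* By (1.3), $\rho_t(X_ty)\le\rho_0(y)$. This part of $\rho_t$ has $L^{p_c}$ norm at most $\|\rho_0\|_{p_c}$, so it contributes at most $C\sqrt\ell$.

3. *The remaining points.* Averaging (2.6) over $t'\in[t-\ell^{-1/2},t]$ gives $I_r\rho_t\le C\sqrt\ell\,M\le C\ell$ on the closure $F$ of their image. Given any $x$, let $x'$ be a nearest point of $F$. Then $|x'-z|\le2|x-z|$ for all $z\in F$. So the contribution at $x$ is at most $2I_r\rho_t(x')\le C\ell$. This is the classical weak maximum principle for potentials.

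Thus $\|I_r\rho_t\|_\infty\le C_T\ell$, which is (2.4).

### Part (d)

Choose $\beta^2<b<\beta$ and put $R_j=e^{-2^j}$. Up to normalization, let
$$\mu=|x|^{a-d}\log^{b-1}(1/|x|)\,\mathbf 1_{|x|<1/2},\qquad\rho_0=\sum_{j\ge1}j^{-2}R_j^{a-d}\,\mathbf 1_{R_j<|x|<2R_j}.$$
Both lie in $L^{p_c}$, and $I\mu(x)\ge c\log^b(1/|x|)$ near $0$. The solution is radial by uniqueness. Suppose it is bounded in $L^{p_c}$ on $[0,T]$.

By (1.2) and (2.1), $|v_t(x)|\le C|x|\log^\beta(e/|x|)$ for $|x|\le1$. So the $j$-th shell stays in the region
$$\big|\log(1/|x|)-2^j\big|\le C2^{j\beta}.$$

For radial $f$, the ball $B_{2|x|}(0)$ contributes at most $C\|f\|_{p_c}$ to $If(x)$. Indeed, this estimate is scale invariant, and the spherical means of $|x-\cdot|^{-a}$ have at worst a logarithmic singularity because $a\le d-1$. In particular $v_t$ is locally Lipschitz away from $0$, so (1.3) holds.

If $x$ lies in the $j$-th shell, at most $C2^{j\beta}$ dyadic annuli outside that ball meet $\operatorname{supp}\rho_t$. Hölder's inequality gives $I\rho_t(x)\le C2^{j\beta^2}$, while $I\mu(x)\ge c2^{jb}$. For $t>0$ and large $j$, (1.3) now gives
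$$\|\rho_t\|_{p_c}^{p_c}\ge cj^{-2p_c}\exp(ct2^{jb}).$$
Letting $j\to\infty$ gives a contradiction. ∎

## 3. Proof of Theorem B

Write $\mathcal I(\lambda)=\int I\lambda\,d\lambda$, a positive definite quadratic form. The following lemma replaces the absolute continuity required in the rigidity theorem of [RSW] by finiteness of $\mathcal I$. The use of the domination principle follows [RSW].

**Lemma 3.1.** *Let $d,q,\mu$ be as in Theorem B(i). Let $\rho$ be a probability measure with $\mathcal I(\rho)<\infty$ and finite moments of all orders below $q/2$. If $\nabla K*(\rho-\mu)=0$ holds $\rho$-a.e., then $\rho=\mu$.*

*Proof.* Put $\nu=\rho-\mu$ and $g=\nabla K*\nu$. By the Hardy–Littlewood–Sobolev inequality $\mathcal I(\mu)<\infty$, so $I|\nu|<\infty$ holds $\rho$-a.e. By Egorov's theorem, $\rho$ is carried by countably many compact sets $F$ on which $g=0$ and
$$\int_{B_\epsilon(x)}|x-y|^{-a}d|\nu|(y)\to0\quad\text{uniformly as }\epsilon\to0 .$$

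Split $\nabla K$ by a smooth cutoff into a smooth part and a part $k_\epsilon$ supported in $B_\epsilon$. Then
$$|k_\epsilon(z)-k_\epsilon(z')|\le C|z-z'|\sum_{w=z,z'}|w|^{-a}\mathbf 1_{|w|<\epsilon}.$$
It follows that $M=D^2K*\nu$ is continuous on $F$ and that, uniformly for $x,x'\in F$,
$$0=g(x')-g(x)=M(x)(x'-x)+o(|x'-x|).$$
Near a point where $M\ne0$, the set $F$ therefore lies in a Lipschitz graph of dimension $d-1\le a$. A set of finite $a$-dimensional Hausdorff measure carries no nonzero measure with $\mathcal I<\infty$ [Ma, Theorem 8.7]. So $M=0$ holds $\rho$-a.e. Taking traces, $I\rho=I\mu$ holds $\rho$-a.e.

The domination principle for the kernel $|x|^{q-2}$ on $\mathbb R^2$ [La, Chapter I] says that if $\mathcal I(\rho)<\infty$ and $I\rho\le I\mu$ holds $\rho$-a.e., then $I\rho\le I\mu$ everywhere. For $d=1$ we apply it on $\mathbb R\subset\mathbb R^2$. Hence
$$\operatorname{div}g=c_0I(\mu-\rho)\ge0 .$$

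If $d=1$, then $g$ is nondecreasing. It tends to $0$ at $\pm\infty$, by dominated convergence as in (2.3). So $g=0$, $I\nu=0$ and $\nu=0$.

Let $d=2$, so $q\le1$. We first show that $\rho\in\mathcal P_q$. Put $\vartheta=(1-q)/(2-q)<1/2$ and $R=|x-y|/|x|$, and let $\phi$ be the angle between $x$ and $x-y$. Define
$$w_x(y)=1-\vartheta+\vartheta R^{q-2}-R^{q-1}\cos\phi .$$
For $\rho$-a.e. $x$ we have $\int w_x\,d\nu=0$, because $g(x)=0$ and $I\nu(x)=0$.

The weighted AM–GM inequality gives $R^{q-1}\le1-\vartheta+\vartheta R^{q-2}$. So $w_x\ge0$, and $w_x\ge1/4$ when $\phi\ge\pi/3$. The latter condition holds when $|y|\ge|x|$ and $x,y$ lie in a common sector $\Gamma$ of angle $\pi/3$. Since $w_x\geq0$ and $w_x(0)=0$, we also have $w_x(y)\le C|y|^2/|x|^2$ for $|y|\le|x|/2$. Therefore, for $\rho$-a.e. large $x\in\Gamma$,
$$\rho(\Gamma\cap\{|y|\ge|x|\})\le4\int w_x\,d\mu\le C\int\min\Big(1,\frac{|y|^2}{|x|^2}\Big)d\mu(y)+\frac{C\vartheta}{|x|}=:\tau(|x|).$$
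The last term uses the decay of $\mu$, and it is absent when $q=1$.

The function $\tau$ is nonincreasing. Taking an essentially innermost $x$ with $|x|>r$ in each of six sectors gives $\rho(|y|>r)\le6\tau(r)$ for large $r$. Since $\int_1^\infty r^{q-1}\tau(r)\,dr<\infty$, we obtain $\rho\in\mathcal P_q$.

Now $|K*\nu|\le\int|y|^qd|\nu|$. So $K*\nu$ is a bounded subharmonic function on $\mathbb R^2$, hence constant. Then $\mathrm{MMD}(\rho,\mu)=0$. ∎

**Proof of (i).** We use entropy as an auxiliary functional, as Lin and Rigollet [LR] do for the uniform target. For the approximate solutions, (1.3) gives
$$\int\rho_T\log\rho_T-\int\rho_0\log\rho_0=c_0\int_0^T\!\!\int I(\mu-\rho_t)\,d\rho_t\,dt\le\frac{c_0}2\int_0^T\big(\mathcal I(\mu)-\mathcal I(\rho_t)\big)dt.\tag{3.1}$$
The entropy is bounded below by the moment bound in (R2). The initial entropy is bounded above in terms of $\|\rho_0\|_{p_c}$. By lower semicontinuity, the solution satisfies
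$$\int_0^T\mathcal I(\rho_t)\,dt\le C(1+T).\tag{3.2}$$

Suppose that $\mathcal I(\rho_{t_j})$ is bounded and $\mathcal D(t_j)\to0$. For a smooth compactly supported field $\xi$,
$$-\int\xi\cdot v_t\,d\rho_t=\tfrac12\iint(\xi(x)-\xi(y))\cdot\nabla K(x-y)\,d\rho_td\rho_t-\int\xi\cdot\nabla K*\mu\,d\rho_t .$$
The integrands on the right are continuous, and uniformly integrable by (R2). So every narrow limit of the tight sequence $\rho_{t_j}$ satisfies the hypotheses of Lemma 3.1. Hence $\rho_{t_j}\rightharpoonup\mu$.

To exclude loss of energy at infinity, we average a second-moment identity, as in [DLRR]. Symmetrization and homogeneity give
$$q\,\mathcal E(t)=-\int x\cdot v_t\,d\rho_t+\int x\cdot v_t\,d\mu.\tag{3.3}$$
For $q>1$, this extends from compact supports to $\mathcal P_1$ because both sides are $W_1$-continuous.

The time integral of the first term on the right is $\frac12\int(|y|^2-|X_Ty|^2)\,d\rho_0$, which is at most $o(T)$. For $q<1$ this follows from $\rho_0\in\mathcal P_2$. For $q\ge1$ the velocity is bounded for all time, so the integrand is at most $\min(|y|^2,CT|y|)$, and dominated convergence applies.

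The second term equals $-\int\Theta\,d(\rho_t-\mu)$, where
$$\Theta(y)=\int x\cdot\big(\nabla K(x-y)-\nabla K(x)\big)\,d\mu(x).$$
This function is continuous and $O(1+|y|^{(q-1)_+})$. For $q<1$ we use here that $|x|\mu\in L^1\cap L^{p_c}$. So the second term is bounded, and it tends to zero along every sequence $t_j$ as above. By (3.2) and $\int_0^\infty\mathcal D<\infty$, its time average tends to zero.

Thus $T^{-1}\int_0^T\mathcal E\to0$. Since $\mathcal E$ is nonincreasing, $\mathcal E(t)\to0$. ∎

**Proof of (ii).** By mollifying $\rho_0$ we may assume it is bounded. Gaussian integration by parts gives $\int(x\cdot v_t-\operatorname{div}v_t)\,d\mu=0$. By the equality in (3.1) and by (3.3),
$$\frac d{dt}\mathrm{KL}(\rho_t|\mu)=\int(x\cdot v_t-\operatorname{div}v_t)\,d(\rho_t-\mu)=-q\,\mathcal E(t)-c_0\,\mathcal I(\rho_t-\mu).$$
Integrate and use the monotonicity of $\mathcal E$. ∎

## 4. Theorem C from a variational problem

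Put $s=(d+q)/2$. Let $\mathcal H=\mathcal H(\mathbb R^d)$ be the sum of the constants and the reproducing kernel Hilbert space of $|z|^q+|z'|^q-|z-z'|^q$. Its seminorm $\|\cdot\|$ is a multiple of the $\dot H^s$ seminorm and controls the $C^{q/2}$ seminorm. For $\nu$ of zero mass,
$$\langle K*\nu,\varphi\rangle=\int\varphi\,d\nu,\qquad\|\nu\|_*^2:=\|K*\nu\|^2=\iint K\,d\nu\,d\nu .$$
Given a probability density $\mu_0\in C_c^\infty$ and nonempty compact sets $S\subset\operatorname{int}N$, put
$$J(\varphi)=\tfrac12\|\varphi\|^2+\int\varphi\,d\mu_0,\qquad\mathcal C=\{\varphi\in\mathcal H:\varphi\ge0\text{ on }N,\ \varphi=0\text{ on }S\}.$$
The functional $J$ has a unique minimizer on the cone $\mathcal C$.

**Proposition 4.1.** *If $d+q>5$, one can choose $S,N,\mu_0$, with $N\cap\operatorname{supp}\mu_0=\emptyset$, so that this minimizer $u$ is positive on $\partial N$.*

We prove this in §5. Here we deduce Theorem C.

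### The equilibrium

Let $\lambda$ be a probability measure with support $S$. Let $\rho^M$ minimize $\|\rho-\mu_0-M\lambda\|_*$ over positive measures of mass $M+1$ on $N$. By the Euler–Lagrange condition, a suitable constant makes
$$u^M=K*(\rho^M-\mu_0-M\lambda)+\text{const}$$
nonnegative on $N$ and zero on $\operatorname{supp}\rho^M$. Convexity gives
$$J(u)-J(u^M)\ge\int(u-u^M)\,d(\rho^M-M\lambda)\ge M\int u^Md\lambda .$$
So $u^M$ is bounded in $\mathcal H$. As $M\to\infty$, every weak limit lies in $\mathcal C$ and minimizes $J$. Hence $u^M\to u$ locally uniformly.

Fix $M$ with $\max_Su^M<\min_{\partial N}u^M$. Divide $\rho^M$, $\mu_0+M\lambda$ and $u^M$ by $M+1$, and call the results $\rho_*$, $\mu_*$ and $u_*$. Then $\rho_*(N)=1>\mu_*(N)$.

By Sard's theorem there are $l,\kappa>0$ such that the compact collar
$$Z=N\cap\{l\le u_*\le l+3\kappa\},\qquad l+3\kappa<\min_{\partial N}u_*,$$
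avoids $\operatorname{supp}(\rho_*+\mu_*)$ and contains no critical point of $u_*$. Choose $r_0$ so that the $3r_0$-neighborhood of $Z$ lies in $N$ and avoids those supports.

### Stability

Let $\varepsilon$ be small and $\delta\le\varepsilon$. Consider an interval $[0,T]$ on which $\|\rho_t-\rho_*\|_*\le\varepsilon$. We claim that, uniformly in $T$,
$$\int u_*\,d\rho_t\ge-o(1)\qquad\text{as }\delta\to0.\tag{4.1}$$
Energy dissipation gives $\|\rho_t-\mu_*\|_*\le\|\rho_*-\mu_*\|_*+C\delta$. So the claim implies
$$\|\rho_t-\rho_*\|_*^2=\|\rho_t-\mu_*\|_*^2-\|\rho_*-\mu_*\|_*^2-2\int u_*\,d\rho_t\le o(1).$$
Theorem C then follows by continuity in time.

To prove (4.1), use a radial cutoff to write $\nabla K=k_1+k_2$, with $k_1$ supported in $B_{r_0}$ and $k_2$ smooth. The components of $k_2$ lie in $\mathcal H$, since $q-1<q/2$. Thus
$$v_t=-\nabla u_*-k_1*(\rho_t-\mu)+O(\varepsilon)\qquad\text{on }Z.\tag{4.2}$$
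Testing with a bump function shows that $\rho_t+\mu$ gives mass $O(\varepsilon)$ to the $r_0$-neighborhood of $Z$.

*The case $q\ge1$.* Here $k_1$ is bounded, so $v_t\cdot\nabla u_*<0$ on $Z$. No trajectory leaves $\Omega=N\cap\{u_*<l\}$, which is a neighborhood of $\operatorname{supp}\rho_*$. Hence $\rho_t(N^c)\le\rho_0(\Omega^c)\le C\delta$. We have $u_*\ge0$ on $N$ and $|u_*(z)|\le C(1+|z|)^{q-1}$. Hölder's inequality and (R2) give (4.1).

*The case $q<1$.* For small $\delta$, the density $\rho_0$ is supported in $\Omega$ and $k_1*\mu=0$ on $Z$. We use a De Giorgi iteration. Work on an initial time interval during which $\operatorname{supp}\rho_t\subset N\cap\{u_*<l+3\kappa\}$. Put
$$l_j=l+\kappa(2-2^{-j}),\qquad m_j=\sup_t\rho_t\{u_*>l_j\}.$$
For a fixed $C_0$, the bound $m_j\le C_0\varepsilon8^{-j}$ holds for $j=0,1$. Assume it holds up to index $j+1$.

At points of $Z$ where $u_*\ge l_{j+1}$, the mass in $\{u_*\le l_j\}$ contributes at most $C\varepsilon+C\sum_{i<j}2^im_i\le C\varepsilon$ to $k_1*\rho_t$. Put $\Phi=(u_*-l_{j+1})_+^2$, whose gradient is Lipschitz on $Z$. Use (4.2), and symmetrize the self-interaction of the mass in $\{u_*>l_j\}$. This gives
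$$\frac d{dt}\int\Phi\,d\rho_t\le-c\int\Phi\,d\rho_t+Cm_j^2 .$$
Since $\int\Phi\,d\rho_0=0$, we obtain $m_{j+2}\le C4^jm_j^2$. This closes the induction for small $\varepsilon$.

Thus the support stays in $N\cap\{u_*\le l+2\kappa\}$. By continuity this holds on all of $[0,T]$, and (4.1) follows. ∎

## 5. Proof of Proposition 4.1

We first take $S$ to be two flat discs. The potential then grows quadratically in the normal directions, but may decrease beyond the rims. A small wrinkle near each rim raises the potential on the original plane. A sign property of $(-\Delta)^\sigma$, $2<\sigma<3$, transmits this increase across the rim.

### 5.1. Preliminaries

Take $n=4$ if $q\le1$, and $n=3$ if $q>1$. Then $k=d-n\ge1$. Put
$$\sigma=\frac{n+q}2\in\Big(2,\frac52\Big],\qquad\theta=\sigma-\frac12\in\Big(\frac32,2\Big].$$
Write $z=(x,y)\in\mathbb R^n\times\mathbb R^k$. All potentials below are radial in $x$. Away from $x=0$, their local Sobolev norms are equivalent to those of their profiles in $(|x|,y)\in\mathbb R^{1+k}$. Since $s-(1+k)/2=\theta$, such elements of $\mathcal H$ are locally $C^{\theta-\epsilon}$ there, for every $\epsilon>0$.

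**Lemma 5.1.** *Let $\chi\in C_c^\infty(\mathbb R^m)$, $j<\alpha-m/2<j+1$ and $\alpha'\ge0$. If the $j$-jet of $w$ vanishes at $0$, then for $L\le1$,*
$$\|\chi(\cdot/L)w\|_{H^{\alpha'}}\le CL^{\alpha-\alpha'}\|w\|_{H^{\max(\alpha,\alpha')}}.$$

*Proof.* Split $w(L\,\cdot)$ at frequency one, and put $B=L^{\alpha-m/2}\|w\|_{H^{\max(\alpha,\alpha')}}$. The high part is $O(B)$ in $H^{\max(\alpha,\alpha')}$. Hence the $j$-jets of both parts at $0$ are $O(B)$. By Cauchy–Schwarz in frequency, all derivatives of order at least $j+1$ of the low part are $O(B)$. So $\|\chi\,w(L\,\cdot)\|_{H^{\alpha'}}\le CB$. Now rescale. ∎

We use the Caffarelli–Silvestre-type extensions
$$\mathsf P_\alpha f(x,y)=c_\alpha\int_{\mathbb R^n}\frac{|y|^{2\alpha}f(x')\,dx'}{(|x-x'|^2+|y|^2)^{n/2+\alpha}},$$
normalized to have trace $f$. The Fourier transform of $\mathsf P_\alpha f$ is $c\hat f(\xi)|\xi|^{2\alpha}(|\xi|^2+|\eta|^2)^{-\alpha-k/2}$. Plancherel's theorem gives, with positive constants,
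$$\langle\mathsf P_\sigma f,\varphi\rangle=c\langle f,\varphi(\cdot,0)\rangle_{\mathcal H(\mathbb R^n)},\qquad\langle y_j\mathsf P_{\sigma-1}f,\varphi\rangle=c\int(-\Delta)^{\sigma-1}f\;\partial_{y_j}\varphi(\cdot,0),\tag{5.1}$$
$$\|y_j\mathsf P_{\sigma-1}f\|=c\|f\|_{\dot H^{\sigma-1}},\qquad\|\mathsf P_{\sigma-1}f\|=c\|f\|_{\dot H^\sigma}.\tag{5.2}$$
The last identity uses $\sigma>2$. The trace and Sobolev inequalities give
$$\|\nabla_y\varphi(\cdot,0)\|_{L^{2n/a}}\le C\|\varphi\|.\tag{5.3}$$

### 5.2. Two flat discs

Fix a unit vector $e\in\mathbb R^k$ and let $D^\pm=\{|x|\le r,\ y=\pm e\}$. Let $V\subset\mathcal H$ be the subspace on which the traces of $\varphi$ and $\nabla_y\varphi$ vanish on both discs. Let $u_0$ minimize $J$ on $V$.

**Lemma 5.2.** *For a radial $\mu_0$ supported far from the origin, and then for small $r$, the following hold. We have $u_0=K*(\mathcal T-\mu_0)+\mathrm{const}$, where $\mathcal T=J'(u_0)$ is supported on the discs and lies in $H^{-s+1/2-\epsilon}$ for every $\epsilon>0$. Moreover, $u_0$ is $C^2$ near the discs, and $D_y^2u_0$ is positive definite on them.*

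*Proof.* The functional $\mathcal T$ annihilates $V$. So $\mathcal T=\mathcal T^++\mathcal T^-$, with $\mathcal T^\pm\in H^{-s}$ supported on $D^\pm$. Each part has mass $1/2$ by symmetry. In coordinates centered on $D^+$,
$$\mathcal T^+=f_0\otimes\delta+\sum_jf_j\otimes\partial_{y_j}\delta ,$$
with radial distributions $f_0,f_j$. The $H^{-s}$ norm of such a sum is comparable to $\|f_0\|_{H^{-\sigma}}+\sum_j\|f_j\|_{H^{1-\sigma}}$.

*Regularity.* Since $u_0\in V$, the potentials $|\cdot|^q*f_0$ and $|\cdot|^{q-2}*f_j$ are smooth in $\{|x|<r\}$. These convolution operators are elliptic, so $f_0$ and $f_j$ are smooth there.

At the rim we use a dilation version of Savaré's argument [Sa]. Let $\mathcal T_\lambda$ be the pushforward of $\mathcal T^+$ under $z\mapsto\lambda z$, for $1/2\le\lambda\le1$. Put $\nu_\lambda=\mathcal T_\lambda+\mathcal T^--\mu_0$. Since $\mathcal T_\lambda(u_0)=0$,
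$$\|\mathcal T_\lambda-\mathcal T^+\|_*^2=\|\nu_\lambda\|_*^2-\|\nu_1\|_*^2\le C(1-\lambda).$$
The inequality holds because the self-energy of $\mathcal T_\lambda$ is a multiple of $\lambda^q$, and its interaction with $\mathcal T^--\mu_0$ is smooth in $\lambda$.

In the variable $\log|x|$, dilations are translations. So this is a difference-quotient bound of order $1/2$ for the radial distributions $f_0,f_j$. They gain $1/2-\epsilon$ derivatives, which gives $\mathcal T\in H^{-s+1/2-\epsilon}$.

Thus $u_0\in H^{s+1/2-\epsilon}_{\rm loc}$, and $u_0$ is $C^{\sigma-\epsilon}$ away from $x=0$. Near $x=0$ it is $C^2$, because the densities are smooth and $|x|^{q-3}$ is locally integrable on $\mathbb R^n$.

*Positivity.* Let $\mathcal L=D_y^2-(n+q-2)^{-1}\,\mathrm{Id}\,\Delta_x$. Direct computation gives
$$\mathcal LK=q(2-q)|z|^{q-4}\Big(y\otimes y+\frac{|y|^2}{n+q-2}\mathrm{Id}\Big).$$
This is positive definite for $y\ne0$. It vanishes, together with its gradient, where $y=0$ and $x\ne0$. Hence $\mathcal LK*\mathcal T^+=0$ on the open disc. Also $\Delta_xu_0=0$ there. By continuity,
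$$D_y^2u_0=\mathcal LK*(\mathcal T^--\mu_0)\qquad\text{on }D^+.$$

The inequality $J(u_0)\le0$ bounds $\mathcal T^-$ in $H^{-s}$ uniformly in $r$. Since $s<d/2+1$, the only elements of $H^{-s}$ supported at a point are multiples of a Dirac mass. So as $r\to0$, $\mathcal T^-$ converges to half the Dirac mass at the center of $D^-$. Its contribution on $D^+$ converges uniformly to $\frac12\mathcal LK(0,2e)>0$. The contribution of $\mu_0$ is arbitrarily small when $\mu_0$ is far away. ∎

Fix such $\mu_0$ and $r$. From now on we use coordinates centered on $D=D^+$. All constructions near $D^-$ are obtained by reflection.

Put $\tau=|x|-r$. Let $\mathsf H$ be the value of $D_y^2u_0$ on the rim, and let $Q(y)=\frac12y\cdot\mathsf Hy$. The $2$-jet of $u_0-Q$ vanishes on the rim.

### 5.3. The wrinkle

We fix a small $\epsilon>0$ and then let $L\to0$. Write $X\lessapprox Y$ if $X\le C_\epsilon L^{-C\epsilon}Y$, with $C$ independent of $\epsilon$. Put
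$$\gamma=\frac{\sigma-2}4\le\frac18,\qquad A=L^{1+\gamma},\qquad\mathfrak n=AL^{1-\theta}=L^{1/2-3\gamma}.$$
Note that $L^\sigma=L^{2\gamma}A^2$. Take $0\ne b\in C_c^\infty(-2,-1)$ with $|b|\le1$, and set
$$f(x)=A\,b(\tau/L)\cos(\tau/L^{1+\epsilon}),\qquad g=\mathsf P_{\sigma-1}f .$$
Then $|g|\le A$ and $|\nabla g|\lessapprox L^\gamma$. Also $\|f\|_{H^\alpha}\lessapprox AL^{1/2-\alpha}$ for $0\le\alpha\le\sigma$. For a small fixed $\eta_0\le1/4$, define
$$S^+=\{|x|\le r,\ y=g(x,y)e\},\qquad N^+=\{|x|\le r+L,\ |y|\le\eta_0\}.$$
By the contraction principle, $S^+$ is a graph over $D$ of height at most $A$. It coincides with $D$ wherever $f=0$.

Let $S$ and $N$ be the unions of these sets with their reflections, and let $u$ minimize $J$ on $\mathcal C$. By uniqueness, $u$ has the symmetries of the problem.

*An approximate minimizer.* Let $\chi$ be a cutoff at scale $L$ in $(\tau,y)$, equal to $1$ on the box $\{|\tau|,|y|\le3L\}$. Let $\zeta(y)$ be a cutoff equal to $1$ for $|y|\le1/4$ and to $0$ for $|y|\ge1/2$. Put
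$$w=-\chi(u_0-Q)-\zeta g\,(\mathsf He\cdot y)+Q(e)\zeta^2g^2 ,$$
and let $u_1$ be the sum of $u_0$, $w$ and the reflection of $w$.

In the box, $u_1=Q(y-ge)$. At the other points of $N^+$, Taylor's formula gives $u_0\ge c|y|^2$. At those points either $f(x)=0$ or $|y|\ge3L$, so $|g|\le o(1)|y|$ and $u_1\ge c|y|^2$. It follows that $u_1\in\mathcal C$, and that
$$u_1\ge c|y|^2\ \text{ on }\partial N^+,\qquad u_1(x,0)=Q(e)f(x)^2\ \text{ for }\tau\le L.\tag{5.4}$$

**Lemma 5.3.** *The function $\varphi=u-u_1$ satisfies $\|\varphi\|\lessapprox L^{\gamma/2}\mathfrak n$. Also $\|u-u_0\|\lessapprox\mathfrak n$.*

*Proof.* Both $u$ and $u_1$ attain their minimum over $N$ on $S$. So $\varphi$ and $\nabla\varphi$ vanish on $S$ away from $x=0$. Since $J'(u)\varphi\le0$,
$$\|\varphi\|^2\le-J'(u_1)\varphi=-2\mathcal T^+(\chi\varphi)-2\langle w,\varphi\rangle.\tag{5.5}$$
Lemma 5.2, and Lemma 5.1 with $j=1$ and $j=2$ respectively, give
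$$|\mathcal T^+(\chi\varphi)|\le C\|\chi\varphi\|_{H^{s-1/2+\epsilon}}\lessapprox L^{1/2}\|\varphi\|,\qquad\|\chi(u_0-Q)\|\lessapprox L^{1/2}=L^{3\gamma}\mathfrak n .$$

Young's inequality gives $\|D^jg(\cdot,y)\|_{L^2}\le C\|f\|_1|y|^{-n/2-j}$. By interpolation between integer orders,
$$\|(1-\zeta)g\|+\|(1-\zeta)yg\|\le C\|f\|_1\le CAL=CL^\theta\mathfrak n .$$
By (5.2) and the standard product estimate,
$$\|\zeta^2g^2\|\le C\|g\|_\infty\|\zeta g\|\lessapprox A^2L^{-\theta}=L^\gamma\mathfrak n .$$
So, with $W=g\,(\mathsf He\cdot y)$, we have $\|w+W\|\lessapprox L^\gamma\mathfrak n$. Also $\|W\|\lessapprox\mathfrak n$ by (5.2).

It remains to estimate $\langle W,\varphi\rangle$, using the integral in (5.1).

On $D$, the trace $\nabla_y\varphi(\cdot,0)$ vanishes outside $\operatorname{supp}f$. The set $\operatorname{supp}f$ has volume $O(L)$ and lies within distance $A$ of $S$. On it,
$$|\nabla_y\varphi(\cdot,0)|\lessapprox A^{\theta-1}\|\varphi\|,\qquad|(-\Delta)^{\sigma-1}f|\lessapprox AL^{2-2\sigma}.$$
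So $D$ contributes $\lessapprox(A/L)^{\theta-1}\mathfrak n\|\varphi\|\le L^{\gamma/2}\mathfrak n\|\varphi\|$.

Outside $D$, we have $(-\Delta)^{\sigma-1}f=c\,|\cdot|^{2-n-2\sigma}*f$, and the distance to $\operatorname{supp}f$ is at least $L$. Each integration by parts in the radial variable gains a factor $L^\epsilon$. Thus this function is $O(L^j(1+|x|)^{-n-2})$ for every $j$. By (5.3), its contribution is negligible.

Inserting these bounds in (5.5) proves the lemma. ∎

### 5.4. Positivity beyond the rim

**Lemma 5.4.** *We have $u(x,0)\ge cA^2$ when $\tau=L$.*

*Proof.* Put $h=(u-u_0)(\cdot,0)$ and $h_1=h\mathbf 1_D$. The function $h_1$ is nonnegative and supported in $\operatorname{supp}f$. It is the product of $h$ with a smooth cutoff at scale $L$, so Lemmas 5.1 and 5.3 give $\|h\|+\|h_1\|\lessapprox\mathfrak n$.

On $\operatorname{supp}f$ we have $|\varphi(\cdot,0)|\lessapprox A^\theta\mathfrak n\le L^{\gamma/2}A^2$. By (5.4),
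$$\int h_1\ge cA^2L.\tag{5.6}$$

*Step 1: a positive test function.* We construct a radial $G\in H^\sigma(\mathbb R^n)$, nonnegative, compactly supported and zero on $D$, with
$$\|G\|_1\le CL^\sigma,\qquad G\ge cL^{2\sigma-1}\ \text{ for }|\tau-L|\le cL.\tag{5.7}$$
It will also satisfy, for every radial $\tilde h\in\mathcal H(\mathbb R^n)$ vanishing on $D$,
$$\langle\tilde h,G\rangle=(1+O(L))\,\tilde h|_{\tau=L}+O(L^\sigma\|\tilde h\|).\tag{5.8}$$

Rescale so that $r=1$. By Boggio's formula [AJS, DG], the Green function of $(-\Delta)^\sigma$ in the unit ball is
$$\mathcal G(x,x')=c\,|x-x'|^{q}\int_0^{R}\frac{t^{\sigma-1}\,dt}{(1+t)^{n/2}},\qquad R=\frac{(1-|x|^2)(1-|x'|^2)}{|x-x'|^2}.$$
Since $\sigma>n/2$, it is the reproducing kernel for the $H^\sigma$ functions that vanish outside the ball. For $|x'|=1/(1+L)$, the formula gives:

- $\mathcal G\le CL^q$ for $|x-x'|\le L$, and $\mathcal G\ge cL^q$ for $|x-x'|\le L/4$;
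- $\mathcal G\le CL^\sigma|x-x'|^{\sigma-n}$ for $|x-x'|\ge L$;
- on $|x|\le1/2$, $\mathcal G$ and all its $x$-derivatives are $O(L^\sigma)$.

Average $\mathcal G$ over these $x'$. Multiply by a fixed radial cutoff that vanishes near $0$ and equals $1$ for $|x|\ge1/2$. This changes the function by $O(L^\sigma)$ in norm. Let $G$ be the image of the result under the Kelvin transform $F\mapsto|x|^qF(x/|x|^2)$.

This transform preserves the kernel $|x|^q+|x'|^q-|x-x'|^q$ when applied in both variables. It is therefore an isometry of $\{F\in\mathcal H(\mathbb R^n):F(0)=0\}$. This proves (5.7) and (5.8).

*Step 2: the effect of the wrinkle.* Write $\psi=\mathsf P_\sigma G=|y|^{2\sigma}\Psi$. Let $\Psi_0$ be the value of $\Psi$ at $\tau=-L$, $y=0$. By (5.7), $\Psi_0\ge c/L$. Since $G\ge0$ is supported in $\{\tau\ge0\}$, on the set
$$U=\{-3L\le\tau\le-L/2,\ |y|\le3A\}$$
we have $\Psi\ge c\Psi_0$ and $|D^j\Psi|\le C_jL^{-j}\Psi_0$.

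Off the diagonal, the kernel of $(-\Delta)^\sigma$ is a positive multiple of $\Gamma(-\sigma)^{-1}|x-x'|^{-n-2\sigma}$. This is **negative**, because $2<\sigma<3$. The supports of $h_1$ and $G$ are disjoint, so (5.6) gives
$$\langle h_1,G\rangle=-c\int h_1\Psi(\cdot,0)\le-c\Psi_0LA^2.\tag{5.9}$$

*Step 3: the variational inequality.* Let $\chi_1$ be a cutoff supported in $U$, at scale $L$ in $\tau$ and scale $A$ in $y$, equal to $1$ on $\{-2L\le\tau\le-L,\ |y|\le2A\}$. Let $\chi_2$ be a fixed cutoff around $D^-$.

For integers $j\le s+1$,
$$\|D^j(\chi_1\psi)\|_{L^2}\le C\Psi_0L^{1/2}A^{2\sigma-j+k/2}.$$
Interpolation and (5.7) give
$$\|\chi_1\psi\|\le C\Psi_0L^{1/2}A^\sigma,\qquad\|\chi_2\psi\|\le C\|G\|_1\le CL^\sigma .$$

The function $\tilde\psi=(1-\chi_1-\chi_2)\psi$ is nonnegative and vanishes on $S\cup D^+\cup D^-$. So it lies in $\mathcal C\cap V$, and
$$\langle u-u_0,\tilde\psi\rangle=J'(u)\tilde\psi-J'(u_0)\tilde\psi\ge0 .$$
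By (5.1) and Lemma 5.3,
$$-\langle h,G\rangle\lessapprox\mathfrak n\,(\Psi_0L^{1/2}A^\sigma+L^\sigma)\le\Psi_0LA^2(A/L)^{\sigma-1}+L^\sigma.\tag{5.10}$$

Apply (5.8) to $\tilde h=h-h_1$. By (5.9), (5.10), $\Psi_0L\ge c$ and $L^\sigma=L^{2\gamma}A^2$, we obtain $h\ge cA^2$ at $\tau=L$. Finally, $|u_0(x,0)|\lessapprox L^\sigma$ there, since the $2$-jet of $u_0-Q$ vanishes on the rim. ∎

### 5.5. Conclusion

On the part of $\partial N^+$ where $|y|=\eta_0$, (5.4) gives $u\ge c\eta_0^2-C\|\varphi\|>0$.

On the part where $\tau=L$, we use that $\nabla\varphi$ vanishes on the rim:
$$|\nabla\varphi|\lessapprox\|\varphi\|(L+|y|)^{\theta-1}\lessapprox L^{\gamma/2}(A+|y|).$$
Together with (5.4) and Lemma 5.4, this gives
$$u(x,y)\ge cA^2+c|y|^2-o(1)\,|y|(A+|y|)>0$$
for small $L$. By symmetry, $u>0$ on all of $\partial N$. This proves Proposition 4.1, and hence Theorem C. ∎
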